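# Provable hardware requirements for a repeater chain over 900 km of optical fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the hardware needed to run a chain of processing-node quantum repeaters on the 917 km fiber path from Bonn to Berlin. The best known requirements for this path come from simulations and a genetic search. For 10 Hz of BB84 key they have a cost of 112, measured as the total improvement factor over baseline devices. We prove that, for the same repeater placement, the minimal cost lies between 44.5 and 49.9. The lower bound holds for all swapping and cut-off policies. The upper bound uses a paced swap-asap protocol that needs no cut-offs and only nearest-neighbor signals. Two-way post-processing lowers the cost further, to 38.9. We also show that the longer coherence time reported for blind quantum computing is not a real requirement. A complete two-qubit verifiable protocol runs at 10 Hz with the baseline one-second memory, and its minimal cost is strictly below that of BB84.

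## I. Introduction

Quantum repeaters [1] would let networks distribute keys and delegate computations without trusting intermediate nodes. Experimenters who want to build them need to know which components to improve, and by how much.

Ferreira da Silva, Avis, Slater and Wehner [2] studied this question for a deployed fiber path between Bonn and Berlin, extending a single-repeater study [3]. They used a genetic algorithm to search for the smallest hardware improvement that meets a performance target in simulation. One of their main conclusions was that blind quantum computing (BQC) needs about 2.5 times the coherence time of quantum key distribution (QKD). They left open what a complete verifiable BQC (VBQC) protocol would require.

Later studies added purification to the search [4], developed other numerical methods [5, 6], and treated intercity teleportation analytically [7]. Exact expressions are known for homogeneous chains that restart after each delivered pair [8, 9]. To our knowledge, none of this work lowers the Bonn–Berlin figures or bounds their distance from the optimum. A heuristic search cannot provide such a bound.

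In this work we bound the minimal requirements from both sides. Table I lists the outcome. Our BB84 designs are 1.7 to 2.2 times cheaper than those of Ref. [2], and they are within 13% to 19% of the optimum.

| Target | Design of Ref. [2] | Lower bound | This work | This work, six-state |
|---|---|---|---|---|
| 1 Hz of key | 74.3 | 34.7 | 41.0 | 27.4 |
| 10 Hz of key | 111.8 | 44.5 | 49.9 | 38.9 |
| 100 Hz of key | 185.0 | 93.5 | 108.5 | 89.9 |
| BQC test, 10 Hz | 19.2 | – | 15.6 | – |
| Complete VBQC, 10 Hz | not studied | 25.1 | 31.7 | – |

*Table I. Hardware cost, as defined in Eq. (4). Key rates refer to BB84 except in the last column. The costs for Ref. [2] are evaluated from its tabulated parameters. However those parameters were rounded, the first three costs exceed 68, 102 and 170.*

### A. Setup

We use the hardware model of Ref. [2] and the seven-repeater placement adopted there. It has $n=8$ links, listed in Table II. Repeater $j$ joins links $j$ and $j+1$ and has one qubit for each.

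| Link $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Length (km) | 138.9 | 133.2 | 126.2 | 97.2 | 122.0 | 115.5 | 103.9 | 80.2 |
| Loss (dB) | 32.8 | 31.4 | 29.6 | 22.7 | 28.4 | 26.9 | 24.3 | 18.6 |

*Table II. Elementary links, numbered from Bonn [2].*

Link $i$ has length $L_i$ and transmissivity $\eta_i$. An attempt on it lasts $\tau_i=L_i/c$, with $c=2\times10^5$ km/s. With $M$ multiplexing modes and detection probability $p_{\rm det}$, the attempt succeeds with probability
$$p_i=1-(1-p_{\rm det}\eta_i)^M\ \ge\ 1-e^{-G\eta_i},\qquad G=Mp_{\rm det}. \tag{1}$$

A success creates a Werner state of fidelity $F$, whose Werner parameter is $W=(4F-1)/3$. Swaps are deterministic and multiply the Werner parameter by the swap quality $s_q$. Storing a qubit for a time $t$ multiplies it by $e^{-t/T}$. Gates and measurements at the end nodes are ideal.

A delivered pair whose qubits were stored for a total time $t$ therefore has Werner parameter
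$$e^{-\ell-t/T},\qquad \ell=-n\ln W-(n-1)\ln s_q. \tag{2}$$

A *policy* is any rule that uses past events to decide when to attempt, swap or discard. As in Ref. [2], there is no purification. Our lower bounds allow instantaneous global communication, whereas our protocols respect signaling delays.

### B. Applications

In QKD the end nodes measure their qubits immediately. Let $R$ be the long-run pair rate and $Q$ the quantum bit error rate. The asymptotic key rate is $K=R\,r(Q)$. For BB84, $r(Q)=\max\{0,1-2h(Q)\}$, where $h$ is the binary entropy [10].

Let $S$ be the long-run mean storage time per pair, summed over the repeaters. A pair with Werner parameter $w$ has error rate $(1-w)/2$, so Jensen's inequality gives
$$Q\le\tfrac12\left(1-e^{-\ell-S/T}\right). \tag{3}$$

For BQC we consider two-qubit rounds of the protocol of Leichtle et al. [11]. A test round passes with probability $p_s$. The *BQC test* target of Ref. [2] is that the round rate times $p_s$ is at least 10 Hz.

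Our *complete VBQC* target adds the condition $p_s>3/4$, which was also used for shorter distances in Refs. [3, 12]. Its basis is Theorems 1 and 2 of Ref. [11]. Take a deterministic computation on a two-colorable graph, and suppose that independent test rounds fail with probability at most a constant below $1/4$. The protocol can then be made correct and composably secure, with an error exponentially small in the number of rounds.

### C. Minimal hardware requirements

The baseline of Ref. [2] is $T=1$ s, $M=1$, $F=s_q=0.83$ and $p_{\rm det}=0.255$. No parameter may be worse than its baseline. The cost is the sum of five improvement factors. With $T$ in seconds, it is
$$H_C=T+\underbrace{\frac{a_1}{-\ln F}}_{k_F}+\underbrace{\frac{a_1}{-\ln s_q}}_{k_s}+\underbrace{\frac{a_2}{-\ln p_{\rm det}}}_{k_p}+\underbrace{\frac{a_3}{-\ln[1-(1-p_0)^M]}}_{k_M}. \tag{4}$$
Here $a_1=-\ln0.83=0.18633$ and $a_2=-\ln0.255=1.36649$. Further, $p_0=10^{-2\cdot214.7/170}$ and $a_3=-\ln p_0=5.81606$. The minimal cost of a target is the infimum of $H_C$ over all hardware and policies that meet it.

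## II. Impact of scheduling on hardware requirements

We first ask what no policy can avoid, and then give a protocol that comes close to that limit.

### A. Absolute minimal hardware cost

Every delivered pair needs a swap at repeater 1, which joins the two slowest links. This limits the rate. Independently, a small $\ell$ requires good links and good swaps.

**Result 1.** *Under every policy,*
$$\frac1R\ge\frac{1.698\ {\rm s}}{G}+0.333\ {\rm ms},\qquad k_F+k_s\ge\frac{A_n}{\ell}, \tag{5}$$
*where $A_n=a_1\big(\sqrt{4n/3}+\sqrt{n-1}\big)^2$ and $A_8>6.51$. BB84 key rates of 1, 10 and 100 Hz require costs of at least 34.7, 44.5 and 93.5, respectively.*

The proof is in Appendix A. It also covers end nodes that sort their pairs by quality before extracting key.

### B. Paced swap-asap

We divide time into slots of length $\tau=\max_i\tau_i=0.6945$ ms. Attempts are timed to end at slot boundaries.

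In the *unpaced* protocol, a node attempts a link in every slot in which its qubit for that link is free. It sends a classical flag along with its photons. The heralding station returns both flags with the outcome, and accepts a success only if both nodes took part. No separate handshake is needed. Repeaters swap as soon as they can and never discard.

Under this rule, fast links finish their next pair early, and it decoheres while the slow links catch up. The *paced* protocol adds one rule:

> After each swap, repeater $j\ge2$ does not attempt link $j+1$ until it has seen an attempt on link $j$ in which both nodes took part.

The start of each round thus spreads outward from the slow links. A link waits only for its neighbor to start, so the links still work in parallel. Trigger signals have been used before to time repeaters with high success probabilities [13]. Here they serve probabilistic links in continuous operation.

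To state the guarantee, put $q_i=1-p_i$. Let $X_i$ be independent geometric variables with $\Pr(X_i>t)=q_i^t$, and let $Z=\max(X_1,X_2)$. Then
$$\mathbb EZ=\frac1{p_1}+\frac1{p_2}-\frac1{1-q_1q_2},\qquad
\psi(z):=\mathbb Ez^{Z-1}=\frac{p_1}{1-q_1z}+\frac{p_2}{1-q_2z}-\frac{1-q_1q_2}{1-q_1q_2z}.$$
We also define
$$d_1=\frac1{p_1}+\frac1{p_2}-\frac2{1-q_1q_2},\qquad d_j=\frac1{p_j}+\frac1{p_{j+1}}-1-\frac{2q_j}{1-q_jq_{j+1}}\quad(j\ge2).$$

**Result 2.** *For any chain with $n\ge3$ links, the following hold almost surely.*

*(a) The unpaced protocol has $R\ge1/(m_0\tau)$ and $S\le(n-1)(m_0-1)\tau$, where*
$$m_0=\mathbb EZ+\sum_{j\ge3}\frac{q_j\psi(q_j)}{p_j}.$$

*(b) The paced protocol has $R\ge1/(m\tau)$, where*
$$m=\mathbb EZ+\sum_{j\ge3}\frac{\psi(q_j)}{p_j}.$$
*Suppose also that some $z\in(\max_{j\ge3}q_j,1)$ and some integer $t\ge0$ satisfy*
$$\psi(z)\,z^{-t}\Big[1+(1-z)\sum_{j\ge3}\frac{q_j^t}{z-q_j}\Big]\le1. \tag{6}$$
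*Then*
$$S\le\tau\Big(\sum_{j=1}^{n-1}d_j+\frac z{1-z}\Big). \tag{7}$$

The proof is in Appendix B. Table III applies this result to three link settings, with the intermediate values given in Appendix C. In the medium setting, pacing reduces the storage bound from about 78 ms to 30.3 ms.

| Setting | $M$ | $p_{\rm det}$ | $G$ | $k_M+k_p$ | Protocol | $R\ge$ | $S\le$ |
|---|---|---|---|---|---|---|---|
| Slow | 150 | 0.55 | 82.5 | 7.99 | paced | 40.8 Hz | 61.0 ms |
| Medium | 250 | 0.68 | 170 | 12.59 | paced | 81.4 Hz | 30.3 ms |
| Fast | 600 | 0.87 | 522 | 41.66 | unpaced | 244.2 Hz | 23.9 ms |

*Table III. Guaranteed rates and storage times. They hold for any $M$ and $p_{\rm det}$ whose product is at least $G$.*

### C. Minimal hardware requirements for QKD

A link setting and a key rate together fix a noise budget $\ell+S/T\le\Lambda$. On this budget, $A_8/\ell+T$ has minimum $(\sqrt{A_8}+\sqrt S)^2/\Lambda$, with $S$ in seconds. We used this rule to select the parameters in Table IV. Each row can be checked directly from Eqs. (2)–(4) and Table III.

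| Target | Setting | $T$ (s) | $F$ | $s_q$ | $\ell\le$ | $Q\le$ | $r\ge$ | $H_C\le$ |
|---|---|---|---|---|---|---|---|---|
| BB84, 1 Hz | Slow | 2.9 | 0.9889 | 0.9862 | 0.2166 | 0.1058 | 0.0257 | 41.0 |
| BB84, 10 Hz | Medium | 2.4 | 0.9904 | 0.9881 | 0.1869 | 0.0906 | 0.1230 | 49.9 |
| BB84, 10 Hz | Medium | 1 | 0.9913 | 0.9892 | 0.1694 | 0.0906 | 0.1230 | 52.1 |
| BB84, 100 Hz | Fast | 3.6 | 0.9947 | 0.9934 | 0.1031 | 0.0520 | 0.4103 | 108.5 |
| Six-state, 1 Hz | Slow | 1.7 | 0.9811 | 0.9766 | 0.3700 | 0.1670 | 0.0255 | 27.4 |
| Six-state, 10 Hz | Medium | 1.7 | 0.9864 | 0.9831 | 0.2658 | 0.1235 | 0.1231 | 38.9 |
| Six-state, 100 Hz | Fast | 2.7 | 0.9926 | 0.9909 | 0.1434 | 0.0707 | 0.4097 | 89.9 |

*Table IV. Sufficient hardware. In every row, $Rr$ meets the target. The six-state rows are discussed in Section III A.*

The 10 Hz design of Ref. [2] is
$$(T,M,p_{\rm det},F,s_q)=(3.14\ {\rm s},\,592,\,0.360,\,0.987,\,0.997).$$
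Our second row tolerates about four times its swap error and uses fewer than half its modes, in exchange for better link fidelity and detection. The third row needs no improvement in coherence time. All five parameters can also be relaxed at once: $(3.0\ {\rm s},480,0.355,0.986,0.9945)$ has $G>170$ and $Q\le0.0906$, so it too reaches 10 Hz.

Our control protocol differs from the one simulated in Ref. [2], but most of the saving does not depend on this. The point $(3.14\ {\rm s},300,0.72,0.992,0.991)$ has a smaller $\ell$ than the published design and a larger $p_i$ on every link. It can therefore imitate that design under any control protocol, by ignoring some successes and adding noise. Its cost is 62.2. The published design overspends mainly on the swap: it has $k_s=62$ and $k_F=14$, whereas the best ratio $k_F/k_s$ is about 1.23.

### D. Other fiber paths

Cut-offs and global control can bring only a bounded advantage, however long the chain is.

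**Result 3.** *Consider a chain with any number of repeaters, whose longest link also has the greatest loss. Suppose some policy reaches key rate $K$ with hardware of cost $H_C$. Let $p$ and $\tau$ be the success probability and attempt time of the longest link, and put*
$$R_0=0.3\,p/\tau,\qquad \epsilon=1.08/\sqrt{R_0/{\rm Hz}}.$$
*Then the unpaced protocol reaches key rate $0.3K$ with hardware of cost at most $(1+\epsilon)^2H_C$.*

The proof is in Appendix D. The constants do not depend on the number of repeaters.

## III. Impact of target on hardware requirements

### A. Requirements for different key-extraction protocols

Two-way post-processing is known to help a single repeater [14]. We use the six-state protocol with the reconciliation of Watanabe, Matsumoto, Uyematsu and Kawano [15]. It requires one additional measurement basis at the end nodes and no change at the repeaters.

For equal error rates $Q$ in all three bases, they prove the asymptotic secret fraction
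$$r(Q)=\max\Big\{1-h\big(\tfrac{3Q}2\big)-\tfrac{3Q}2\log_23+Q(1-Q),\ \ \tfrac N2\,[1-H(P)]\Big\}. \tag{8}$$
Here $N=(1-Q)^2+Q^2$, $H$ is the Shannon entropy, and
$$P=\frac1N\Big(\big(1-\tfrac{3Q}2\big)^2+\tfrac{Q^2}4,\ \ Q\big(1-\tfrac{3Q}2\big),\ \ \tfrac{Q^2}2,\ \ \tfrac{Q^2}2\Big).$$

An error rate below the tabulated one is harmless, since an end node can add noise. The 1 Hz row of Table IV uses the second term of Eq. (8), and the other two rows use the first. All three costs are below the corresponding bounds of Result 1. No scheduling or cut-off policy can match them with one-way BB84 at the rate $1-2h(Q)$.

### B. Requirements for blind quantum computing

Let $w_1$ and $w_2$ be the Werner parameters of the two pairs used in a test round, including storage noise. The trap and dummy qubits are flipped independently, with probabilities $(1-w_1)/2$ and $(1-w_2)/2$. The test passes if both or neither are flipped, so
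$$p_s=\tfrac12(1+w_1w_2). \tag{9}$$
In particular, $p_s\ge1/2$ even if no entanglement is delivered.

The BQC design of Ref. [2] is in this regime. It has $F=0.845$ and $s_q=0.881$, which give $e^{-\ell}<0.07$. Werner states with parameter at most $1/3$ are separable, so this design delivers no entangled pairs. Its $p_s$ lies between 0.5 and 0.5025 for every $T$. Reducing its coherence time from 7.99 s to 1 s, with the schedule unchanged, alters the success rate by less than 0.5%. The reported factor of 2.5 therefore does not express a requirement of the application.

The complete protocol does require entanglement, and for it we obtain the following.

**Result 4.** *(a) If $G\ge82.5$ and*
$$2\ell+\frac{0.189\ {\rm s}}{T}<\ln2, \tag{10}$$
*then the complete VBQC target is met, with either city as the server and all classical delays included.*

*(b) The minimal cost of this target lies between 25.1 and 31.7. A cost of 34.9 suffices with $T=1$ s.*

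*(c) The BQC test target is met at cost 15.6, with $T$, $F$ and $s_q$ at their baseline values.*

The proof is in Appendix E. Since $31.7<34.7$, complete VBQC at 10 Hz is strictly cheaper than BB84 even at 1 Hz.

A positive BB84 key rate requires $\ell<0.249$, which implies Eq. (10) for every $T\ge1$ s. So any hardware with $G\ge82.5$ that produces BB84 key also supports complete VBQC. This includes all three seven-repeater QKD designs of Ref. [2].

## IV. Conclusion

We have located the minimal hardware cost of BB84 on the Bonn–Berlin chain to within 13% at 10 Hz, and to within 19% at 1 and 100 Hz. At 10 Hz it is less than half the previously reported value, and with two-way post-processing the cost falls to about a third of that value. One-second memories suffice for both 10 Hz of key and complete two-qubit VBQC. Link fidelity and swap quality make up most of the remaining cost.

The exact minimum remains open. Our lower bounds neglect memory noise, and they apply to the placement in Table II without purification. Our rates are asymptotic. The VBQC designs lie just inside the security threshold, so a practical number of rounds would call for additional margin [16].

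## Data and code availability

No simulations or code were used. All numbers are evaluations of the formulas given here.

## Appendix A: Lower bounds

### 1. Rate

After a swap at repeater 1, both of its qubits are empty. Let $N_i$ count the subsequent attempts on link $i\in\{1,2\}$, up to and including the first success. The next swap cannot occur within a time $\max(\tau_1N_1,\tau_2N_2)$.

A policy cannot foresee outcomes, so the $N_i$ are independent geometric variables, drawn afresh after each swap. The law of large numbers gives $1/R\ge\mathbb E\max(\tau_1N_1,\tau_2N_2)$.

Put $\lambda_i=-\ln(1-p_i)/\tau_i$ and $\lambda=\lambda_1+\lambda_2$, and let
$$\varphi(x)=\frac1{1-e^{-x}}-\frac1x-\frac12=\frac12\coth\frac x2-\frac1x.$$
This rescaled Langevin function is concave for $x\ge0$, with $\varphi(0)=0$. In terms of it,
$$\mathbb E[\tau_iN_i]=\frac1{\lambda_i}+\frac{\tau_i}2+\tau_i\varphi(\lambda_i\tau_i).$$
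The weighted arithmetic–geometric mean inequality gives
$$\mathbb E\min_i\tau_iN_i=\int_0^\infty\prod_ie^{-\lambda_i\tau_i\lfloor t/\tau_i\rfloor}dt
\le\sum_i\frac{\lambda_i}\lambda\int_0^\infty e^{-\lambda\tau_i\lfloor t/\tau_i\rfloor}dt
=\sum_i\frac{\lambda_i}\lambda\Big[\frac1\lambda+\frac{\tau_i}2+\tau_i\varphi(\lambda\tau_i)\Big].$$
By concavity, $(\lambda_i/\lambda)\varphi(\lambda\tau_i)\le\varphi(\lambda_i\tau_i)$. The maximum is the sum minus the minimum, and $\tau_2\le\tau_1$. Therefore
$$\frac1R\ge\frac1{\lambda_1}+\frac1{\lambda_2}-\frac1\lambda+\frac{\tau_2}2.$$

The first three terms are the mean maximum of two exponential variables, which decreases in each $\lambda_i$. Moreover, $\lambda_i\tau_i\le G\eta_i/(1-\eta_i)\le1.001\,G\eta_i$. Inserting $\eta_1/\tau_1=0.75566$ Hz, $\eta_2/\tau_2=1.08774$ Hz and $\tau_2=0.666$ ms proves the first part of Eq. (5).

### 2. Cost

Write $\omega=-\ln W$ and $\sigma=-\ln s_q$. Since $F=(1+3W)/4\ge W^{3/4}$, we have $k_F\ge4a_1/(3\omega)$. Also $k_s=a_1/\sigma$ and $\ell=n\omega+(n-1)\sigma$. The Cauchy–Schwarz inequality gives the second part of Eq. (5).

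Next, $k_M$ is convex in $\ln M$. To see this, put $x=-M\ln(1-p_0)$ and $f=-\ln(1-e^{-x})$. Then
$$\frac{dk_M}{d\ln M}=\frac{a_3x}{(e^x-1)f^2}.$$
The logarithmic derivative of this expression with respect to $x$ is
$$\frac1x-\frac1{1-e^{-x}}+\frac2{(e^x-1)f}\ge-1+2>0,$$
where we used $(e^x-1)f\le1$.

Let $\gamma$ be the slope $dk_M/d\ln M$ at a point $M_0$. Convexity gives $k_M\ge k_M(M_0)+\gamma\ln(M/M_0)$. The arithmetic–geometric mean inequality gives $k_p\ge2\sqrt{a_2\gamma}+\gamma\ln p_{\rm det}$. Adding these,
$$k_M+k_p\ge c_0+\gamma\ln(G/M_0),\qquad c_0=k_M(M_0)+2\sqrt{a_2\gamma}. \tag{A1}$$

### 3. Minimization

By Eq. (2), every pair has error rate at least $Q_0=(1-e^{-\ell})/2$. Hence $K\le R\,r(Q_0)$, even if the pairs are sorted. Combining this with Eq. (5), Eq. (A1) and $T\ge1$ s gives, for $K$ in Hz,
$$H_C\ge\Phi(Q_0):=1+c_0+\gamma\ln\frac{1.698K}{M_0\,[r(Q_0)-0.000333K]}+\frac{6.51}{-\ln(1-2Q_0)}.$$
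The bracket must be positive for the target to be met.

If $Q_0<0.03$, then $H_C\ge6.51/\ell>105$, which exceeds all three claimed bounds. For $Q_0\ge0.03$ we show that $\Phi$ is convex on its domain.

The last term has second derivative $6.51(2-\ell)\ell'^2/\ell^3>0$. The logarithmic term is convex provided $rr''\le r'^2$. Both sides of this inequality decrease with $Q_0$, so it suffices to compare endpoint values:

- On $[0.03,0.06]$ we have $rr''<61$ and $r'^2>63$.
- From $0.06$ to the zero of $r$ we have $rr''<18$ and $r'^2>36$.

Suppose a convex function takes values $u,v,w$ at three equally spaced points, with $v\le\min(u,w)$. Then it is everywhere at least $2v-\max(u,w)$. Table V lists such values and completes the proof of Result 1. ∎

| $K$ (Hz) | $M_0$ | $\gamma$ | $c_0$ | Points $Q_0$ | $\Phi(Q_0)$, to $\pm0.01$ | Bound |
|---|---|---|---|---|---|---|
| 1 | 85 | 2.283 | 7.420 | 0.100, 0.102, 0.104 | 35.02, 34.90, 34.96 | 34.7 |
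| 10 | 215 | 7.423 | 14.149 | 0.088, 0.090, 0.092 | 44.68, 44.62, 44.67 | 44.5 |
| 100 | 560 | 51.858 | 44.751 | 0.051, 0.053, 0.055 | 93.82, 93.71, 93.85 | 93.5 |

*Table V. Values that certify the lower bounds.*

## Appendix B: Rate and storage time

We measure time in slots. Link $i$ starts work on its $k$-th pair at time $u_i(k)$ and finishes at $e_i(k)=u_i(k)+X_i(k)$. The $X_i(k)$ are independent, and $e_i(0)=0$.

Repeater $j$ swaps at time $\max\{e_j(k),e_{j+1}(k)\}$. As in Refs. [8, 9], it stores a qubit for a time $|e_{j+1}(k)-e_j(k)|$. We will use that $\mathbb E(X_j-t)_+=q_j^t/p_j$ for integers $t\ge0$.

### 1. Unpaced protocol

A link starts as soon as both of its qubits are free, so
$$u_i(k+1)=\max_{|j-i|\le1}e_j(k). \tag{B1}$$
Thus $\max_ie_i(k)\le\sum_{l\le k}\max_iX_i(l)$. Each summand has mean at most
$$\mathbb EZ+\sum_{j\ge3}\mathbb E(X_j-Z)_+=m_0.$$
The law of large numbers gives the rate bound.

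After each swap, a repeater is empty for at least one slot, and it never stores two qubits at once. Its storage time over $k$ rounds is therefore at most $\max_ie_i(k)-k$. Summing over the $n-1$ repeaters proves part (a).

### 2. Paced protocol

Equation (B1) still holds for $i=1,2$. For $i\ge3$ it becomes
$$u_i(k+1)=\max\Big\{u_{i-1}(k+1)+1,\ \max_{|j-i|\le1}e_j(k)\Big\}.$$
Define $b_1=u_1$ and $b_i=u_i-(i-2)$ for $i\ge2$. Then $b_1(k)\le\dots\le b_n(k)$, and all $b_i(1)$ vanish. Put
$$Y=1+\max_{j\ge3}X_j,\qquad\Delta=b_n-b_1.$$

Since $b_1(k+1)=\max\{b_1(k)+X_1(k),\,b_2(k)+X_2(k)\}$, we have
$$b_1(k)+Z(k)\le b_1(k+1)\le b_n(k)+Z(k). \tag{B2}$$

Unrolling the recursion in $i$ shows that $b_n(k+1)$ is the largest of the numbers $e_j(k)-(i-2)$ with $2\le i\le n$ and $|j-i|\le1$. For $j\le2$, such a number is at most $b_1(k+1)$. For $j\ge3$, it equals $b_j(k)+X_j(k)+j-i$, which is at most $b_n(k)+Y(k)$. Hence
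$$b_n(k+1)\le\max\{b_1(k+1),\ b_n(k)+Y(k)\}. \tag{B3}$$

**Rate.** Equations (B2) and (B3) give $b_n(k+1)\le b_n(k)+\max\{Y(k),Z(k)\}$. It follows that
$$\max_ie_i(k)\le n-2+\sum_{l\le k}\max\{Y(l),Z(l)\}. \tag{B4}$$
Each summand has mean at most $\mathbb EZ+\sum_{j\ge3}\mathbb E(X_j+1-Z)_+=m$. This proves the rate bound.

**Storage.** By the triangle inequality, the total storage time in round $k$ is at most
$$|X_1-X_2|+\sum_{j=2}^{n-1}|X_j-X_{j+1}-1|+\Delta, \tag{B5}$$
because the nonnegative differences $b_{j+1}-b_j$ sum to $\Delta$.

The absolute values have means $d_1,\dots,d_{n-1}$. This follows from $|x-y|=x+y-2\min(x,y)$, together with
$$\mathbb E\min(X_1,X_2)=\frac1{1-q_1q_2},\qquad\mathbb E\min(X_j,X_{j+1}+1)=1+\frac{q_j}{1-q_jq_{j+1}}.$$

It remains to bound the mean of $\Delta$. Equations (B2) and (B3) give
$$\Delta(k+1)\le\big(\Delta(k)+Y(k)-Z(k)\big)_+.$$
So $\Delta$ is dominated by the waiting time of a single-server queue [17], to which we apply Kingman's martingale argument [18].

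Let $X^*=Y-1$. For every integer $t\ge0$,
$$z^{-X^*}\le z^{-t}+(1-z)\sum_{v\ge t}z^{-v-1}\,\mathbf 1[X^*>v].$$
Take expectations and use $\Pr(X^*>v)\le\sum_{j\ge3}q_j^v$. Since $Y$ and $Z$ are independent, Eq. (6) then implies
$$\mathbb Ez^{-(Y-Z)}=\psi(z)\,\mathbb Ez^{-X^*}\le1.$$

Let $\Sigma_k$ be the partial sums of $Y-Z$, with $\Sigma_0=0$. They have negative drift by Jensen's inequality, and $z^{-\Sigma_k}$ is a supermartingale. Therefore $\Pr(\sup_k\Sigma_k\ge x)\le z^x$. Summing over integers $x\ge1$ gives
$$\mathbb E\sup_k\Sigma_k\le\frac z{1-z}.$$

The queue is positive recurrent, and its stationary waiting time is distributed as $\sup_k\Sigma_k$. The long-run mean of $\Delta$ is thus at most $z/(1-z)$. Averaging Eq. (B5) over rounds proves Eq. (7). ∎

## Appendix C: Evaluation for the Bonn–Berlin chain

A heralding station can lower its success probability by ignoring successes at random. We may therefore use any $p_i\le1-e^{-G\eta_i}$. We choose the following values of $(p_1,\dots,p_8)$:

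- Slow: $(0.042,\,0.058,\,0.086,\,0.35,\,0.112,\,0.155,\,0.26,\,0.67)$.
- Medium: $(0.085,\,0.115,\,0.17,\,0.59,\,0.217,\,0.29,\,0.46,\,0.90)$.
- Fast: $(0.239,\,0.314,\,0.435,\,0.93,\,0.529,\,0.65,\,0.85,\,0.99)$.

Substituting these in Result 2 gives Table VI, from which Table III follows.

| | Slow | Medium | Fast |
|---|---|---|---|
| $\mathbb EZ$ | 30.801 | 15.203 | 5.277 |
| Terms $j=3,\dots,8$ of $m$ or $m_0$ | 2.301, 0.071, 1.294, 0.606, 0.162, 0.010 | 1.214, 0.054, 0.712, 0.360, 0.109, 0.014 | 0.330, 0.006, 0.180, 0.083, 0.018, 0.001 |
| Bound on $m$ or $m_0$ | 35.25 | 17.67 | 5.896 |
| $d_1,\dots,d_7$ | 20.55, 14.32, 8.98, 7.71, 7.27, 4.79, 2.38 | 9.95, 6.91, 4.06, 4.10, 3.53, 2.32, 1.14 | – |
| Bound on $\sum_jd_j$ | 66.0 | 32.01 | – |
| $(z,t)$ | $(0.956,10)$ | $(0.92,5)$ | – |
| Bound on left side of Eq. (6) | $0.3716\times2.681<1$ | $0.4103\times2.431<1$ | – |
| Bound on $z/(1-z)$ | 21.73 | 11.5 | – |

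*Table VI. Intermediate values. Times are in slots.*

## Appendix D: Arbitrary chains

The longest link produces pairs at rate at most $p/\tau$. Every policy therefore satisfies $K\le(p/\tau)\,r(Q_0)$, with $Q_0$ as in Appendix A.

For the unpaced protocol we use a path-counting argument that is standard for max-plus systems [19]. By Eq. (B1), $\max_ie_i(k)$ is the largest of at most $n3^k$ sums, each consisting of $k$ independent variables $X_j$. Since $p_j\ge p$, for $0<\theta<1$ we have
$$\mathbb Ee^{\theta pX_j}\le\frac p{e^{-\theta p}-1+p}\le\frac1{1-\theta}.$$
Taking $\theta=0.7$, the Chernoff and union bounds give
$$\Pr\big(\max_ie_i(k)>3.3k/p\big)\le n\,(10\,e^{-2.31})^k.$$
This is summable because $\ln10<2.31$. The Borel–Cantelli lemma gives $R\ge R_0$. Each repeater stores at most one qubit at a time, so $S\le(n-1)/R_0$.

Now keep $M$ and $p_{\rm det}$ fixed, divide $\omega$ and $\sigma$ by $1+\epsilon$, and increase the coherence time by
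$$\delta T=\frac{(1+\epsilon)(n-1)}{\epsilon R_0\ell}.$$
The exponent in Eq. (3) is then at most $\ell/(1+\epsilon)+\epsilon\ell/(1+\epsilon)=\ell$. The key rate is therefore at least $R_0\,r(Q_0)\ge0.3K$.

The function $-\ln F$ is concave in $\omega$ and vanishes at $\omega=0$. Hence $k_F+k_s$ grows by at most a factor $1+\epsilon$. The second inequality in Eq. (5) holds for every $n$, and $A_n\ge0.865(n-1)$. Together with $0.865\,\epsilon^2R_0>1$, this gives
$$\delta T\le\epsilon(1+\epsilon)(k_F+k_s).$$
The new cost is thus at most $(1+\epsilon)^2H_C$. ∎

## Appendix E: Blind quantum computing

**Protocol.** Each round starts with an empty chain, which produces two pairs by the paced protocol. The client teleports a qubit as soon as its own elementary link succeeds, and sends the first measurement angle after the second teleportation. The server stores its two qubits.

Let $D=\max_ie_i(2)$, and let $t_0$ be the one-way delay between the cities. In slots, $4t_0<27$. The round finishes as follows.

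1. By time $D+t_0$, the server has all Pauli corrections and the first angle. It applies the corrections and the controlled-Z gate, and measures one qubit.
2. By time $D+3t_0$, it has received the second angle and measures the other qubit.
3. The last outcome and a restart message reach all nodes in time for a new round at $D+27$.

Rounds are independent and identically distributed.

**Rate.** Equation (B4) gives $\mathbb ED\le2m+6$, so a round lasts at most $2m+33$ slots on average. This yields more than 13.9 rounds per second in the slow setting and more than 21 in the medium setting.

Since $p_s\ge1/2$ always holds, the medium setting meets the BQC test target with baseline $T$, $F$ and $s_q$. Its cost is $3+12.59<15.6$, which proves part (c).

**Noise.** Take the slow setting. We have $\Delta(1)=0$ and
$$\mathbb E\Delta(2)\le\mathbb E(Y-Z)_+\le m-\mathbb EZ\le4.45.$$
By Eq. (B5), the mean storage time at the repeaters is at most $2\times66.0+4.45=136.45$ slots.

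In either city, the server's two qubits are created at mean times of at least $7$ and $\mathbb EZ+7$. Their combined mean storage time is therefore at most
$$2\times76.5+27-(\mathbb EZ+14)\le135.2\ \text{slots}.$$
The total is at most 271.65 slots, which is less than 0.189 s.

Noise on the dummy qubit after the controlled-Z gate does not affect the test, so counting it is conservative. Equation (9) and Jensen's inequality now give
$$p_s\ge\tfrac12\left(1+e^{-2\ell-0.189\,{\rm s}/T}\right).$$
Under Eq. (10) this exceeds $3/4$, and $13.9\times3/4>10$. This proves part (a).

**Cost.** With the slow setting, both of the following choices satisfy Eq. (10):

- $(T,F,s_q)=(2.5\ {\rm s},\,0.9842,\,0.9805)$ has $\ell\le0.3082$ and cost at most 31.7.
- $(T,F,s_q)=(1\ {\rm s},\,0.9871,\,0.9840)$ has $\ell\le0.2518$ and cost at most 34.9.

Conversely, $p_s>3/4$ requires $\ell<(\ln2)/2$ by Eq. (9). Equation (5) then gives $k_F+k_s>18.78$. Ten rounds per second require $R\ge20$ Hz, so Eq. (5) also gives $G\ge34.18$. Equation (A1) with $M_0=85$ yields $k_M+k_p>5.33$. Adding $T\ge1$ s gives $H_C>25.1$, which proves part (b). ∎
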